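\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\vph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Exact stability conditions for a rigid body on a rough incline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a planar rigid body standing on two feet on an inclined plane, with Coulomb friction and inelastic impacts, and determine exactly when its equilibrium is Lyapunov stable. The condition consists of static inequalities and one number, the growth of the angular velocity over a single rocking cycle started without slip. It is proved for the full nonlinear equations, including marginal cases and the range of the Painlev\'e paradox. For uniform friction and any number of contacts it reduces to the elementary rule of statics. An example shows that this rule fails in three dimensions, however large the friction is.
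\end{abstract}

\section{Introduction}
By elementary statics, a body stays on a rough incline if the slope is below the angle of friction and the plumb line through its centre of mass meets the base. This rule guarantees that balancing reactions exist, but it says nothing about the response to a small push, which matters for grasping and legged locomotion. A push starts a hybrid motion in which sticking, slipping and infinitely many impacts can alternate. For large friction the equations may have no smooth solution or several of them, which is the Painlev\'e paradox \cite{CV}. The potential energy has no minimum on a slope, so the Lagrange--Dirichlet theorem and its nonsmooth versions \cite{LW} do not apply.

Pang and Trinkle \cite{PT} proposed to require that rest is the only solution of the instantaneous equations. Or and Rimon \cite{OR} showed that this is necessary for Lyapunov stability. V\'arkonyi, Gontier and Burdick \cite{VGB} showed that it is not sufficient, already for a planar body with two feet on a slope, because rocking can grow from impact to impact. They obtained a sufficient condition and raised the question of the exact one. Further sufficient conditions use sums of squares \cite{PTT,V}.

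The closest results are due to V\'arkonyi and Or \cite{VO,OV}, who treat two contacts of arbitrary geometry with inelastic impacts. They reduce the dynamics to a scalar return map and a growth function. Stability follows from a suitable partition of the domain of this map, and instability from a fixed point with growth. These semi-analytic tests decide almost all examples and agree with experiments, but they do not give a necessary and sufficient condition. They exclude the Painlev\'e paradox and marginal contact modes, and the stability test needs an additional persistence assumption. They also concern the zero-order model, in which all coefficients are frozen at the equilibrium. As noted in \cite{V}, stability of that model has not been proved to imply stability of the full equations, and extended contacts and spatial bodies remain unexplored.

Our main result answers the question of \cite{VGB} for gravity and inelastic impacts. It is a necessary and sufficient condition for the full equations, with no exceptional parameter values and no assumption of uniqueness. It also shows that a stable body returns to rest in finite time.

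The energy of rocking can grow during downhill slip, so it is not a Lyapunov function. We therefore divide the states at a fixed stage of the rocking cycle according to the sign of the slip. The return map turns out to be monotone, so this sign is eventually constant. For uphill slip the energy decays, for downhill slip the angular velocity decays, and zero slip leaves one cycle to be tested. The reduction of the return map to a ratio of velocities is taken from \cite{VO}. Dividing the state space by the sign of an auxiliary function, with separate estimates on the two sides, was used for impulsive systems in \cite{DS}, and the partitions and fixed point tests of \cite{VO,OV} are related devices. A rescaling argument carries the conclusion over to the full equations.

We apply the result to derive criteria in closed form. In particular, the rule of statics is exact for planar bodies on a uniformly rough incline, while in space it is false.

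\section{Preliminaries}
We choose units in which the mass and the component of gravity normal to the incline equal $1$. The $x$-axis points downhill and the $z$-axis is the outer normal. Gravity is then $(a,-1)$, where $a\ge0$ is the tangent of the slope angle. The body has centre of mass $(x,z)$, central moment of inertia $J>0$ and rotation angle $\theta$, measured from the $x$-axis to the $z$-axis. Its velocity is $v=(u,w,\omega)=(\dot x,\dot z,\dot\theta)$, and $|v|^2=u^2+w^2+J\omega^2$.

For $\theta=0$ the feet are at $(l_i,-h)$, $i=1,2$, relative to the centre of mass, with $h>0$ and $L:=l_2-l_1>0$. Thus foot 1 is the uphill one. Foot $i$ has friction coefficient $\mu_i>0$. We put
\[
l_i(\theta)=l_i\cos\theta+h\sin\theta,\qquad h_i(\theta)=h\cos\theta-l_i\sin\theta .
\]
The gap, the normal velocity and the slip of foot $i$ are
\[
g_i=z-h_i(\theta),\qquad y_i=w+l_i(\theta)\omega,\qquad s_i=u+h_i(\theta)\omega .
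\]
Note that $g_2-g_1=L\sin\theta$. For $\theta=0$ we have $y_2-y_1=L\omega$ and $s_1=s_2$. The following formulation is due to Moreau \cite{M}; the same contact and impact laws are used in \cite{VO,OV}.

\begin{definition}
A motion is a locally Lipschitz function $(x,z,\theta)$ on an interval $[0,t^*)$, with $g_1,g_2\ge0$ and a right-continuous velocity of locally bounded variation, such that
\begin{equation}\label{eom}
du=a\,dt+\sum_i\nu_i\,dN_i,\quad dw=-dt+\sum_i dN_i,\quad
J\,d\omega=\sum_i\big(l_i(\theta)+\nu_ih_i(\theta)\big)dN_i
\end{equation}
for some nonnegative measures $N_i$ and Borel functions $\nu_i$ which satisfy, $N_i$-almost everywhere,
\begin{equation}\label{law}
g_i=0,\qquad y_i=0,\qquad |\nu_i|\le\mu_i,\qquad \nu_is_i=-\mu_i|s_i| .
\end{equation}
\end{definition}

Jumps are denoted by $\Delta$, and $c,C$ stand for positive constants. From \eqref{eom}--\eqref{law} we get the energy balance
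\begin{equation}\label{energy}
d\Big(\frac{|v|^2}2-ax+z\Big)=-\sum_i\mu_i|s_i|\,dN_i-\frac12\sum_t|\Delta v(t)|^2\delta_t .
\end{equation}
Hence $|v|$ grows at most at the rate $\sqrt{1+a^2}$. For the size $\rho:=|v|+\sqrt{g_1+g_2}$ of a state this gives
\begin{equation}\label{growth}
\rho(t)\le C\big(\rho(t_0)+t-t_0\big),\qquad t\ge t_0 .
\end{equation}
We only consider $|\theta|<\pi/2$, so that $|\theta|\le C\rho^2$.

We will use the notation
\[
I_i=J+h^2+l_i^2,\qquad M=J+h^2+l_1l_2,\qquad k_i^\pm=l_i\mp\mu_ih,\qquad \psi_i(\vph)=\frac{l_i+h\vph}{I_i},
\]
\[
D_i(\nu,\theta)=J+l_i(\theta)\big(l_i(\theta)+\nu h_i(\theta)\big),\qquad
\vph_i(\nu,\theta)=\frac{\nu J+h_i(\theta)\big(l_i(\theta)+\nu h_i(\theta)\big)}{D_i(\nu,\theta)},
\]
and omit the argument $\theta$ when it is zero. A direct calculation shows that
\begin{equation}\label{ident}
\partial_\nu\vph_i=\frac{JI_i}{D_i^2}>0,\qquad \psi_i(\vph_i(\nu))=\frac{l_i+\nu h}{D_i(\nu)} .
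\end{equation}
Slip of sign $\pm$ on foot $i$ corresponds to $\nu=\mp\mu_i$. We call this sign \emph{jammed} on foot $i$ if $D_i(\mp\mu_i)\le0$, which is the case of the Painlev\'e paradox. Zero slip is never called jammed. Let $\vph_i^\pm=\mp\infty$ for a jammed sign and $\vph_i^\pm=\vph_i(\mp\mu_i)$ otherwise. Then $\psi_i(\vph_i^\pm)$ has the sign of $k_i^\pm$. Since $D_i(0)>0$, the values $\vph_i(\nu)$ with $D_i(\nu)>0$ that \eqref{law} allows for the slip $s$ form the set
\[
\Phi_i(s)=\mathbb R\cap\begin{cases}\{\vph_i^+\},&s>0,\\ [\vph_i^+,\vph_i^-],&s=0,\\ \{\vph_i^-\},&s<0.\end{cases}
\]
The set-valued function $\Phi_i$ is nonincreasing.

In the zero-order model, rocking consists of two kinds of steps. Both act on states $(\Omega,s)$ at $\theta=0$, where $\Omega=|\omega|$. On foot $i$ such a state has the velocity $v=(s-h\omega,-l_i\omega,\omega)$. A \emph{swing} on foot $i$ is a solution of
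\begin{equation}\label{swing}
\dot\theta=\omega,\qquad\dot\omega=\psi_i(\vph),\qquad\dot s=a+\vph,\qquad\vph\in\Phi_i(s)
\end{equation}
from $\theta=0$ until its return to $\theta=0$, with $\theta>0$ for $i=1$ and $\theta<0$ for $i=2$. An \emph{impact} on foot $i$ is the jump
\begin{equation}\label{impact}
\Delta\omega=L\Omega\,\psi_i(\vph),\qquad\Delta s=L\Omega\,\vph,\qquad\vph\in\Phi_i(s+\Delta s)
\end{equation}
from $\omega=\Omega>0$ for $i=1$ and from $\omega=-\Omega<0$ for $i=2$. Here $\vph$ is unique: it is the point of $[\vph_i^+,\vph_i^-]$ nearest to $-s/(L\Omega)$. Lemma \ref{lem1} below relates these steps to \eqref{eom}--\eqref{law}.

\section{Stability notions}
The rest state is $(x,z,\theta)=(0,h,0)$, $v=0$. The static normal loads are
\[
p_1=\frac{l_2-ah}L,\qquad p_2=\frac{ah-l_1}L ,
\]
and the rest state is an equilibrium if and only if $l_1\le ah\le l_2$ and $a\le\mu_1p_1+\mu_2p_2$.

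\begin{definition}
The equilibrium is Lyapunov stable if for every $\varepsilon>0$ all motions starting sufficiently close to it stay $\varepsilon$-close to it. It is finite-time stable if there are $\delta,C>0$ such that every motion with $\rho(0)\le\delta$ satisfies
\[
\rho(t)\le C\rho(0),\qquad|x(t)-x(0)|\le C\rho(0)^2,\qquad\rho(t)=0\quad\text{for }t\ge C\rho(0).
\]
\end{definition}
Both notions refer to all motions on their intervals of definition, so no existence or uniqueness theorem is needed. The motions that prove instability will be constructed. The second notion is a quantitative form of the one in \cite{VO}.

\begin{assumption}\label{as}
The parameters satisfy $\;l_1<ah<l_2$, $\;a<\mu_1p_1+\mu_2p_2\;$ and $\;l_1<\mu_1h$.
\end{assumption}
Under this assumption
\begin{equation}\label{signs}
k_1^+<0<k_2^-,\qquad\vph_1^+<0<\vph_2^- .
\end{equation}
We call the slip sign $\pm$ \emph{regular} if $k_1^\pm<0<k_2^\pm$.

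Let us describe the swings under Assumption \ref{as}. A solution of \eqref{swing} has at most two arcs of constant acceleration. If $s$ reaches zero, it continues with the slope in $a+[\vph_i^+,\vph_i^-]$ nearest to zero. In particular, $s$ is monotone. Let $\gamma=(-1)^i\dot\omega$, and call an arc \emph{restoring} if $\gamma>0$. We have
\begin{equation}\label{mom}
I_i\dot\omega=l_i-ah+h\dot s .
\end{equation}
On a nonrestoring arc on foot 1 this gives $\dot s>0$, and \eqref{signs} gives $\vph\ne\vph_1^+$, so $s<0$. On foot 2 we get $\dot s<0<s$ in the same way. Thus a nonrestoring arc is a first arc, along which the slip dies out. In a swing $|\theta|$ does not decrease along such an arc. Consequently every swing ends after a finite time, on a restoring arc, with $\Omega>0$. By \eqref{signs} it follows that
\begin{equation}\label{end}
\begin{gathered}
\text{if a swing on foot 2 ends with $s>0$, then $+$ is regular;}\\
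\text{if a swing on foot 1 ends with $s<0$, then $-$ is regular.}
\end{gathered}
\end{equation}
A swing with one arc preserves $\Omega$. If two arcs with accelerations $\gamma',\gamma''$ meet at the angle $\theta_0$, then
\begin{equation}\label{speed}
\Omega_{\rm end}^2=\Omega_{\rm start}^2-2(\gamma'-\gamma'')|\theta_0| .
\end{equation}

\begin{definition}\label{defk}
Let Assumption \ref{as} hold. For $l_1\le0$ a cycle consists of an impact and a swing on foot 1, followed by an impact and a swing on foot 2. For $l_1>0$ the impact on foot 1 is placed last instead of first. A cycle is complete if both impacts preserve the sign of $\omega$. The test cycle starts from $(\Omega,s)=(1,0)$. Its final value of $\Omega$ is denoted by $\kappa$, and $\kappa:=0$ if it is not complete.
\end{definition}
By \eqref{impact} and \eqref{speed}, the number $\kappa$ is obtained from the parameters by comparisons, rational operations and at most two square roots.

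\section{Main result}
\begin{theorem}\label{th}
Let the rest state be an equilibrium of \eqref{eom}--\eqref{law}. The following are equivalent:

{\rm(i)} it is Lyapunov stable;

{\rm(ii)} it is finite-time stable;

{\rm(iii)} Assumption \ref{as} holds and $\kappa<1$.
\end{theorem}

The proof is prepared by one proposition and three lemmas. To \emph{rescale} a motion by $\varepsilon$ means to divide $t,v,N_i,\rho$ by $\varepsilon$ and $x,z-h,\theta,g_i$ by $\varepsilon^2$. Equations \eqref{eom} keep their form, with coefficients $l_i(\varepsilon^2\theta)$ and $h_i(\varepsilon^2\theta)$. A sequence of motions rescaled by $\varepsilon_n\to0$ is called \emph{nondecaying} if $\rho_n(0)$ is bounded and $\rho_n\ge1/2$ on $[0,T_n]$ with $T_n\to\infty$. By \eqref{growth} and the second equation in \eqref{eom}, its states, impulses and velocity variations are bounded on bounded intervals. Subsequences and bounded time shifts of it are again nondecaying.

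\begin{proposition}\label{prop1}
If there is no nondecaying sequence, then the equilibrium is finite-time stable.
\end{proposition}
{\bf Proof.} There are $T>1$ and $\delta>0$ with the following property: if $\rho(t_0)\le\varepsilon\le\delta$ and the motion is defined up to $t_0+T\varepsilon$, then $\rho(t)\le\varepsilon/2$ for some $t\in[t_0+\varepsilon,t_0+T\varepsilon]$. Otherwise the counterexamples for $T=n+1$, $\delta=1/n$, restarted at $t_0+\varepsilon$, would form a nondecaying sequence.

For $0<\rho(0)\le\delta$ we apply this property successively with $\varepsilon=2^{-j}\rho(0)$, $j\ge0$. By \eqref{growth} we get $\rho\le C\rho(0)$ until a time $t_\infty\le2T\rho(0)$ at which $\rho=0$. From a time at which $\rho=0$ we apply it repeatedly with one fixed $\varepsilon$ and get $\rho\le C\varepsilon$ at all later times. As $\varepsilon$ is arbitrary, the body stays at rest. The bound for $x$ follows by integration, and the proposition is proved.

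\begin{lemma}\label{lem1}
For small $r>0$ the following holds as long as a motion satisfies $\rho\le r$.

{\rm(a)} If $\min\{g_1,g_2\}=0$ at a positive time, then this remains true afterwards.

{\rm(b)} On an open interval where $g_i=0$ and $\theta\ne0$, the velocity is continuous. The slip $s=s_i$ can have a jammed sign only on an initial part of the interval, where $|s|$ decreases at a rate tending to infinity as $r\to0$. On the remaining part $v$ is Lipschitz and
\begin{equation}\label{pert}
\dot s\in a+\Phi_i(s)+O(r^2),\qquad I_i\dot\omega=l_i-ah+h\dot s+O(r^2).
\end{equation}
Such a piece of motion exists from every small state $(\Omega,s)$ with $\Omega>0$ and slip not jammed.

{\rm(c)} Let such an interval end at $\theta=0$ with $\Omega>0$ and slip not jammed. Then the ensuing jump does not reverse the sign of $\omega$. The jumps that preserve this sign are exactly the impacts \eqref{impact} on the other foot that preserve it.
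\end{lemma}
{\bf Proof.} (a) In free flight $\ddot g_i=-1+h_i(\theta)\omega^2<0$. Suppose that a flight begins from contact at $t_1>0$. Then every foot with $g_i(t_1)=0$ has $y_i(t_1)>0$. By \eqref{law} no impulse acts at $t_1$. So $v$ is continuous there and the gap of this foot is negative just before $t_1$, which is impossible.

(b) Only $N_i$ acts, and $y_i=0$. Differentiating $y_i$ and $s_i$ we obtain
\begin{gather}
D_i(\nu_i,\theta)\,dN_i=J\big(1-h_i(\theta)\omega^2\big)dt,\label{e1}\\
ds=\big(a-l_i(\theta)\omega^2\big)dt+\Big(\nu_i+\frac{h_i(\theta)}J\big(l_i(\theta)+\nu_ih_i(\theta)\big)\Big)dN_i,\label{e2}\\
I_i\,d\omega=h_i(\theta)\,ds+\big(l_i(\theta)-ah_i(\theta)\big)dt.\label{e3}
\end{gather}
Where $N_i$ is absolutely continuous, we have almost everywhere $D_i>0$ and
\begin{equation}\label{e4}
\dot s=a-l_i(\theta)\omega^2+\big(1-h_i(\theta)\omega^2\big)\vph_i(\nu_i,\theta).
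\end{equation}
The function $D_i(\mp\mu_i,\cdot)$ is analytic and not constant. Hence it does not vanish for small $\theta\ne0$ and keeps its sign on our interval. If it is negative, the set $\{\pm s>0\}$ has measure zero by \eqref{e1}, and is empty by right-continuity. If it is positive, $N_i$ is absolutely continuous on this set.

At an atom of $N_i$ we have $D_i(\nu_i,\theta)=0$. Then $l_i(\theta)+\nu_ih_i(\theta)$, $\nu_i$ and $\Delta s$ all have the sign opposite to $l_i(\theta)$. Since $\nu_is\le0$ after the jump, the slip before the jump has the sign $\pm$ of $l_i(\theta)$. For this sign $D_i(\mp\mu_i,\theta)\le D_i(\nu_i,\theta)=0$, and we have just seen that such slip is absent. So $v$ is continuous.

A jammed sign can therefore occur only if $D_i(\mp\mu_i,0)=0<D_i(\mp\mu_i,\theta)$. In this case $\vph_i(\mp\mu_i,\theta)\to\mp\infty$ as $\theta\to0$. By \eqref{e4} such slip decays as stated and cannot arise from $s=0$. On the remaining part $s$ is continuous, with bounded derivative on $\{s\ne0\}$. Hence $s$ is Lipschitz, and by \eqref{e3} so is $v$. Now $N_i$ is absolutely continuous, and \eqref{pert} follows from \eqref{e3}, \eqref{e4} and \eqref{ident}.

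For existence, replace the value of $\vph_i$ for a jammed sign $\pm$ by a large constant of sign $\mp$. Then \eqref{e3} and \eqref{e4}, with the friction law, form a differential inclusion with a bounded, convex, upper semicontinuous right-hand side. It has solutions \cite[\S7]{F}. They never take a jammed sign, so with $N_i$ given by \eqref{e1} they are motions.

(c) Recall that $y_2-y_1=L\omega$ and that $y_1,y_2\ge0$ after the jump. If $\omega$ is reversed, only the old foot $i$ acts, with $y_i=0$ before and after. Then $D_i(\nu_i)=0$, and as in (b) the incoming slip is jammed, contrary to the hypothesis. If $\omega$ keeps its sign, only the new foot $j$ acts, and $y_j$ jumps from $-L\Omega$ to $0$. This means that $D_j(\nu_j)>0$ and that the normal impulse is $JL\Omega/D_j(\nu_j)$. By \eqref{ident}, the relations \eqref{eom}--\eqref{law} are then equivalent to \eqref{impact}. The lemma is proved.

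\begin{remark}\label{rem1}
Since $\Phi_i$ is nonincreasing, the slips of solutions of \eqref{pert} and \eqref{swing} differ at time $t$ by at most their initial difference plus $O(r^2t)$. Under Assumption \ref{as} swings return to $\theta=0$ transversally. Hence the final state of a swing is locally Lipschitz in its initial state for $\Omega>0$. Also, a motion starting from a small state $(\Omega,s)$, with $|s|\le C\Omega$ and slip not jammed, returns to $\theta=0$ within $O(\Omega^3)$ of the final state of the corresponding swing.
\end{remark}

\begin{lemma}\label{lem2}
Under Assumption \ref{as} there are $q<1$ and $c,C>0$ such that for complete cycles from $(\Omega,s)$ to $(\Omega',s')$:

{\rm(a)} $s'/\Omega'$ is a nondecreasing function of $s/\Omega$;

{\rm(b)} if $s\ge0$ and $s'>0$, then $+$ is regular, $\Omega'\le q\Omega$ and $s'\le s+C\Omega$;

{\rm(c)} if $s\le0$ and $s'<0$, then $-$ is regular and $K=|v|^2/2$ drops by at least $c\Omega^2$.
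\end{lemma}
{\bf Proof.} We begin with an identity. Let an impact on foot $i$ take $(\Omega,s)$ to $(\wt\Omega,\wt s)$, and let the next swing end at $(\wh\Omega,\wh s)$. The quantity $P=I_i\omega-hs$ jumps by $L\Omega l_i$ at the impact. By \eqref{mom} it is affine in time during the swing. Since $\omega$ has mean zero there, the two end values of $P$ add up to $-2h\bar s$, where $\bar s$ is the mean slip. Using $I_1+Ll_1=I_2-Ll_2=M$ we get
\begin{equation}\label{B}
I_i\wh\Omega=M\Omega+(-1)^ih(s-\xi),\qquad\text{where }\xi:=2\bar s-\wh s\text{ lies between $0$ and }\wt s .
\end{equation}
Indeed, $\xi=\wt s$ for one arc. For two arcs meeting at time $t_0$ in a swing of duration $\tau$, we have $\xi=(\wt s-\wh s)t_0/\tau$, and the second slope of $s$ lies between the first one and zero.

(a) All steps are homogeneous, so it suffices to treat each of them with $\Omega=1$ and $s=\sigma$. After an impact the ratio is $(\sigma+L\vph)/(1-(-1)^iL\psi_i(\vph))$, with a positive denominator. It vanishes for $-\sigma/L\in[\vph_i^+,\vph_i^-]$. It is positive to the right and negative to the left of this interval, and on each side it is increasing because $\vph$ is constant.

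The final ratio of a swing is continuous in $\sigma$. For one arc with $\dot s=f$ it equals $\sigma+2f/\gamma$. For two arcs with slopes $f',f''$, meeting at $t_0=|\sigma/f'|$, it equals
\[
\frac{f''}{\gamma''}\Big(1+\frac{\chi}{\sqrt{\chi^2+2\gamma''}}\Big),\qquad
\chi=\frac{1-\gamma't_0}{\sqrt{t_0-\gamma't_0^2/2}} .
\]
Here $d\chi/dt_0=-\frac12(t_0-\gamma't_0^2/2)^{-3/2}<0$ and $f''\sigma\le0$. Hence this ratio is also nondecreasing in $\sigma$.

(b) The swing on foot 2 ends with positive slip; for $l_1>0$ this follows from $\vph_1^+<0$. By \eqref{end} the sign $+$ is regular, and $\psi_2(\vph_2^+)>0$. The impact on foot 2 therefore multiplies $\Omega$ by at most $q:=1-L\psi_2(\vph_2^+)<1$. The last arc on foot 2 has the smallest possible $\gamma$, so by \eqref{speed} this swing does not increase $\Omega$.

The impact on foot 1 has $\psi_1(\vph)\le0$, because $\vph=\vph_1^+$ if $l_1>0$, while $s\ge0$ gives $\vph\le0$ if $l_1\le0$. So it does not increase $\Omega$. Neither does a swing on foot 1 starting with nonnegative slip, since it has one arc or its first arc has the largest possible $\gamma$. If this swing starts with negative slip, then $l_1\le0$, and \eqref{B} gives $I_1\wh\Omega\le M\Omega\le I_1\Omega$. Thus $\Omega'\le q\Omega$.

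Negative slip can arise in this cycle only if $\vph_1^-<0$, which implies $k_1^-<0$. So all its arcs are restoring and it lasts at most $C\Omega$. At the impacts $\vph$ is bounded above, since $\psi_1(\vph)\le0$ and $L\psi_2(\vph)<1$. Hence $s'\le s+C\Omega$.

(c) Since $\vph_2^->0$, a step on foot 2 that ends with negative slip has negative slip from its beginning. If $l_1>0$, the same holds on foot 1. In either case the swing on foot 1 ends with negative slip. By \eqref{end} the sign $-$ is regular, and in particular $l_1<0$. The cycle thus begins with the impact on foot 1, which cannot make the slip positive because $\vph_1^+<0$. As the slip is monotone in a swing, it is nonpositive in the whole cycle. Along a swing
\[
\frac d{dt}\big(K+(ah-l_i)\theta\big)=s\Big(a+\frac{\nu J}{D_i(\nu)}\Big)\le0,
\]
since $\nu=\mu_i$ for $s<0$. By Lemma \ref{lem1}(c) and \eqref{energy}, an impact lowers $K$ by at least $|\Delta v|^2/2$. For the first impact this is at least $c\Omega^2$, because $\Delta y_1=L\Omega$. This completes the proof.

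\begin{lemma}\label{lem3}
Under Assumption \ref{as} neither of the following can happen for a nondecaying sequence.

{\rm(a)} On every bounded interval $\min\{g_1,g_2\}\equiv0$ for large $n$, and $\theta_n\to0$ uniformly.

{\rm(b)} There are times $t_n>0$ with $T_n-t_n\to\infty$ and $g_1(t_n)=g_2(t_n)=0$, such that $v_n(t_n)$ or $v_n(t_n^-)$ tends to $(s_*,0,0)$, where $s_*$ is zero or has a regular sign.
\end{lemma}
{\bf Proof.} (a) By Helly's theorem we may assume that $v_n$ converges pointwise. Since $\theta_n\to0$ and $|w_n|\le C|\omega_n|$, the limits of $\omega_n$ and $w_n$ vanish almost everywhere. The monotone functions
\[
(N_1+N_2)((0,t])=t+w_n(t)-w_n(0)
\]
therefore converge to $t+\text{const}$, locally uniformly in $t>0$. Fix $T>1$. The variation of $v_n$ over a subinterval of $[1,T]$ is at most $C$ times its length plus $o(1)$. So $\omega_n$, $w_n$ and the jumps of $v_n$ tend to zero uniformly on $[1,T]$. Since $\rho_n\ge1/2$, the velocity $u_n$ and both slips keep one sign $\pm$ there.

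Along a subsequence $N_i((1,T])/(T-1)\to m_i\ge0$. By \eqref{eom},
\[
m_1+m_2=1,\qquad k_1^\pm m_1+k_2^\pm m_2=0,
\]
and the mean slope of $u_n$ tends to $a\mp(\mu_1m_1+\mu_2m_2)$. For the sign $-$ this is at least $\min\mu_i$. For the sign $+$, the inequality $k_1^+<0$ forces $k_2^+\ge0$, and $m_1,m_2$ are determined by the parameters. We have $\sum k_i^+p_i=h(a-\sum\mu_ip_i)<0$, so $m_2>p_2$. Therefore
\[
h\sum_i\mu_im_i=\sum_il_im_i>\sum_il_ip_i=ah .
\]
In both cases $|u_n|$ decreases at a mean rate bounded below independently of $T$. As $u_n(1)$ is bounded, this is impossible for large $T$.

(b) The case $s_*=0$ contradicts $\rho_n\ge1/2$. Let $s_*>0$; for $s_*<0$ exchange the signs and the feet. We shift $t_n$ to $0$, and if the left limit is meant we count a jump at $0$ as part of the motion. Fix $T$. By Lemma \ref{lem1}(a) a foot stays in contact on $[0,T]$. Let $\tau_n$ be the first time at which $\min\{s_1,s_2\}\le1/8$, or $T$ if this is smaller. Before $\tau_n$ we have $\nu_i=-\mu_i$.

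We claim that $|\omega_n|$ does not exceed its initial value before $\tau_n$. On the set $\{\theta=0\}$ the measure $N_1$ acts only if $\omega\ge0$, and $N_2$ only if $\omega\le0$. Since $k_1^+<0<k_2^+$, we get $d(\omega^2)\le2\omega\,d\omega\le0$ on this set. On each interval of its complement, \eqref{e1} gives in the original variables
\[
\ddot\theta=\big(1-h_i(\theta)\dot\theta^2\big)\frac{l_i(\theta)-\mu_ih_i(\theta)}{D_i(-\mu_i,\theta)},\qquad D_i(-\mu_i,\theta)>0 .
\]
This equation is reversible in time, and its right-hand side has the sign opposite to $\theta$. So $|\omega|$ is largest at the beginning of the interval and takes the same value on the return to $\theta=0$. Adding these contributions to the measure $d(\omega^2)$ proves the claim.

Thus $\omega_n,w_n,\theta_n\to0$ uniformly before $\tau_n$, and $\rho_n\ge1/2$ gives $s_i\ge1/3$ there for large $n$. Suppose that $\tau_n<T$ for infinitely many $n$. Then there is a jump at $\tau_n$. It occurs at $\theta=0$ by Lemma \ref{lem1}(b), and $\Delta s\le-1/5$. If $\omega=0$ after it, then also $w=0$, and the total normal impulse $\Delta w$ tends to zero, which is impossible. So only one foot $i$ acts, and $\Delta y_i\to0$. From \eqref{eom} we get
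\[
I_i\Delta\omega=h\Delta s+l_i\Delta y_i\le-c .
\]
Hence $\omega<0$ after the jump, that is, $i=2$. But $l_2+\nu_2h\ge k_2^+>0$ gives $\Delta\omega>0$, a contradiction. Consequently $\theta_n\to0$ on $[0,T]$ for every $T$, which is excluded by (a). The lemma is proved.

\medskip
{\bf Proof of Theorem \ref{th}.} Clearly (ii) implies (i).

\emph{(iii) implies (ii).} By Proposition \ref{prop1} it suffices to exclude a nondecaying sequence. Suppose that there is one. We pass to subsequences without further mention.

A free flight lasts for a bounded time, and afterwards a foot stays in contact by Lemma \ref{lem1}(a). Jammed slip disappears in time $o(1)$, and nonrestoring arcs of \eqref{swing} have bounded duration. So by \eqref{pert} the angle $\theta_n$ vanishes at a bounded time, which we take as the initial one.

By Lemma \ref{lem3}(a) there are intervals with $\theta_n\ne0$, starting at $\theta_n=0$, on which $|\theta_n|$ reaches a fixed positive value at bounded times. After an initial part of length $o(1)$ their slip is not jammed. By Remark \ref{rem1} the motions then converge to a solution of \eqref{swing} that leaves $\theta=0$, that is, to a swing (possibly starting with $\Omega=0$). Hence these intervals end at bounded times, and their final states tend to the final state $(\Omega,s)$ of a swing, with $\Omega>0$.

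Consider the ensuing jump. Suppose that $\omega_n\to0$ after it, and let $s_*$ be the limit of the outgoing slip. By Lemma \ref{lem3}(b), $s_*\ne0$ and its sign is not regular. If $s_*>0$, then $k_1^+,k_2^+\le0$, so \eqref{eom} gives $\Delta\omega\le0$ and $\Delta s\le0$. The incoming state then has $\omega>0$ and $s>0$. It is the end of a swing on foot 2, which contradicts \eqref{end}. If $s_*<0$, then $k_1^-,k_2^-\ge0$, and we obtain in the same way a swing on foot 1 ending with $s<0$, again contrary to \eqref{end}.

By Lemma \ref{lem1}(c) the jumps therefore converge to an impact \eqref{impact} that preserves the sign of $\omega$. The outgoing slip is not jammed, so by Remark \ref{rem1} the motions next converge to a swing on the other foot. By induction and a diagonal argument we obtain an infinite chain of complete cycles $(\Omega_j,s_j)\mapsto(\Omega_{j+1},s_{j+1})$. Each of these states is a limit of states of the motions at bounded times with $g_1=g_2=0$.

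By Lemma \ref{lem2}(a) the sequence $s_j/\Omega_j$ is monotone, so the sign of $s_j$ is eventually constant. If eventually $s_j=0$, then $\Omega_{j+1}=\kappa\Omega_j$ and $\Omega_j\to0$. If eventually $s_j>0$, Lemma \ref{lem2}(b) shows that $+$ is regular, $\Omega_j\to0$ geometrically and $s_j$ is bounded. If eventually $s_j<0$, Lemma \ref{lem2}(c) shows that $-$ is regular, $\sum\Omega_j^2<\infty$ and $s_j$ is bounded.

In all cases $(\Omega_j,s_j)$ has a limit point $(0,s_*)$, where $s_*$ is zero or has a regular sign. For each $j$ choose $n$ so large that the $j$th state is approximated within $1/j$ at a time not exceeding $T_n-j$. This contradicts Lemma \ref{lem3}(b).

\emph{(i) implies (iii).} We construct escaping motions in each case where (iii) fails.

1) If $a=\mu_1p_1+\mu_2p_2$, then sliding with any constant speed $u>0$, $\theta\equiv0$ and $dN_i=p_i\,dt$ is a motion.

2) Let $a<\mu_1p_1+\mu_2p_2$ and $l_i=ah$ for some $i$. Then $p_i=1$ and $\mu_i>a$. Rotation about the fixed foot $i$ obeys $I_i\ddot\theta=h(1+a^2)\sin\theta$. Near rest its reaction is close to $(-a,1)$ and lies inside the friction cone. So an arbitrarily small tilt grows to a fixed size.

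3) Let $\mu_1h\le l_1<ah$, so that $\mu_1<a$ and $k_1^+\ge0$. If $k_1^+=0$, then $\theta\equiv0$, $dN_1=dt$, $N_2=0$, $u=(a-\mu_1)t$ is a motion. If $k_1^+>0$, downhill sliding on foot 1 has at rest
\[
\ddot\theta=\frac{k_1^+}{D_1(-\mu_1)}>0,\qquad\dot s=\frac{(a-\mu_1)J+k_1^+(h+al_1)}{D_1(-\mu_1)}>0 .
\]
In both cases a motion leaves the rest state. This is the mechanism found in \cite{OR}.

4) Let Assumption \ref{as} hold and $\kappa\ge1$. For small $|\sigma|$, with slip not jammed, the cycle from $(1,\sigma)$ is complete and $\Omega'=\kappa+O(\sigma)$. The situation of Lemma \ref{lem2}(b) is then impossible, since $q<1$. In the situation of Lemma \ref{lem2}(c) we would have $l_1<0$, so the cycle would begin and end on foot 2 with $\omega>0$. Then $K=I_2/2+O(\sigma)$ at the beginning, while $s'<0$ gives $K\ge I_2\Omega'^2/2$ at the end. This excludes a drop by $c$. Thus $\sigma\ge0$ implies $s'\le0$, and $\sigma\le0$ implies $s'\ge0$. Together with Lemma \ref{lem2}(a) we obtain
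\begin{equation}\label{zero}
s'=0\quad\text{for all small }|\sigma| .
\end{equation}

Starting from a small state $(\Omega_0,0)$, we build a motion cycle by cycle with Lemma \ref{lem1}(b),(c). By Remark \ref{rem1} and \eqref{zero}, as long as $\Omega_j$ and $s_j/\Omega_j$ are small,
\[
|s_{j+1}|\le C\Omega_j^3,\qquad\Omega_{j+1}\ge\kappa\Omega_j-C|s_j|-C\Omega_j^3 .
\]
Suppose that the motion stays in a sufficiently small fixed neighbourhood of rest. By induction $|s_j|\le C\Omega_j^3$ and $\Omega_{j+1}\ge\Omega_j-C\Omega_j^3$ for all $j$, with a larger $C$. Then $\Omega_{j+1}^{-2}\le\Omega_j^{-2}+3C$, so $\sum\Omega_j^2=\infty$. The impacts of the $j$th cycle dissipate at least $c\Omega_j^2$. By \eqref{energy} the total energy tends to $-\infty$, which is impossible in a bounded neighbourhood. The theorem is proved.

\begin{remark}
In each of the cases 1)--4) the zero-order model also has arbitrarily small motions that never stop. So for a body on an incline, finite-time stability of that model implies finite-time stability of the full equations.
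\end{remark}

\section{Explicit criteria and the rule of statics}
Under Assumption \ref{as} we put
\[
E=\max\Big\{0,\;\frac{(a-\mu_1)J}{\mu_1h-l_1}-h-al_1\Big\} .
\]
This number measures the downhill slip produced during a swing on the uphill foot.

\begin{proposition}\label{prop2}
Let Assumption \ref{as} hold. The equilibrium is finite-time stable if
\begin{equation}\label{crit}
2hME<(J+h^2)L^2 .
\end{equation}
If $hl_1\ge-\mu_1(J+h^2)$ and $\vph_2^+\le-\max\{a,2E/L\}$, then \eqref{crit} is also necessary for Lyapunov stability.
\end{proposition}
The condition on $\vph_2^+$ holds for all sufficiently large $\mu_2$. The statements of this section are proved in the Appendix.

\begin{corollary}\label{cor1}
If $\mu_1\ge a$, the equilibrium is stable if and only if $l_1<ah<l_2$ and $a<\mu_1p_1+\mu_2p_2$. In particular, let a polygonal body touch an incline with uniform friction coefficient $\mu$ at two or more vertices or along edges. It is stable if and only if $a<\mu$ and the plumb line passes strictly between the extreme contact points.
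\end{corollary}
Growing rocking thus requires an uphill foot that could not hold the slope by itself. In space the situation is different.

\begin{proposition}\label{prop3}
For all $0<a<\mu$ there is a spatial rigid body with three feet, on a plane of slope $a$ with friction coefficient $\mu$, whose plumb line meets the interior of the supporting triangle and whose equilibrium is not Lyapunov stable.
\end{proposition}

\subsection{Specific example}
The biped in \cite{OV} has $a=\tan25^\circ$, $\mu_1=0.315$, $\mu_2=1$ and $h=134.1$, with lengths in millimetres. Its configurations A, B and D have $(\sqrt J,l_1,l_2)$ equal to
\[
(143.0,\,-51.2,\,168.8),\qquad(146.9,\,16.1,\,76.1),\qquad(137.9,\,28.8,\,88.8).
\]
All three satisfy Assumption \ref{as}. For A and B we find $E=0$, so they are stable by Proposition \ref{prop2}. For D we have $E\approx66.5$, and the test cycle is approximately
\[
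(1,0)\mapsto(1,\,133.1)\mapsto(1.18,\,32.7)\mapsto(1.28,\,0)\mapsto(1.34,\,0).
\]
Hence $\kappa\approx1.34$ and D is unstable. This agrees with the classification obtained in \cite{OV} from numerically computed return maps.

\section{Conclusions}
We have characterized Lyapunov stability of a planar rigid body on a rough incline with inelastic impacts. Apart from static inequalities, a single rocking cycle decides it, also for the nonlinear equations and in the range of the Painlev\'e paradox. For uniform friction the rule of statics is exact in the plane and fails in space. The proof uses that the contact normals are parallel and that the body never loses contact once it has landed. Exact conditions for general terrain, for partially elastic impacts and for spatial bodies remain open.

\section{Appendix}
\subsection{Proof of Proposition \ref{prop2}}
Let $\kappa\ge1$. By \eqref{zero} the test cycle repeats itself with the factor $\kappa$. We follow it from a state $(\Omega,s)$ just before an impact on foot 1, in the notation of \eqref{B}. If $l_1\le0$, then $s=0$ and $\wt s\le0$. If $l_1>0$, then $\wt s=0$, and $s\ge0$ because $\vph_1^-,\vph_2^->0$. In both cases \eqref{B} gives $I_1\wh\Omega\le M\Omega$, so $M>0$.

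If $\wh s>0$, the last arc on foot 1 starts with zero slip, has $\vph=\vph_1^+$ and lasts at most $2\wh\Omega/\gamma$. On it
\[
\frac{\dot s}\gamma=\frac{(a-\mu_1)J+k_1^+(h+al_1)}{-k_1^+}=E .
\]
Hence $\wh s\le2E\wh\Omega$ in all cases. On foot 2, formula \eqref{B} reads $I_2\kappa\Omega=M\wh\Omega+h(\wh s-\xi)$. If the slip after this impact is nonnegative, then $\xi\ge0$. If it is negative, it exceeds $\wh s$ because $\vph_2^->0$, and then $\xi>\wh s$. Thus $I_2\kappa\Omega\le(M+2hE)\wh\Omega$, and
\begin{equation}\label{kap}
\kappa\le\frac{M(M+2hE)}{I_1I_2}.
\end{equation}
Since $I_1I_2-M^2=(J+h^2)L^2$ and $\kappa\ge1$, inequality \eqref{crit} fails. Theorem \ref{th} now gives the first statement.

Conversely, let the two additional conditions hold and let \eqref{crit} fail, so that $M>0$. The first condition gives $\vph_1^-\ge0$. An impact on foot 1 with zero incoming slip therefore has $\vph=0$ and multiplies $\Omega$ by $M/I_1$. The next swing has one arc and ends with $s=2E\Omega$. By the second condition the impact on foot 2 stops the slip and multiplies $\Omega$ by $(M+2hE)/I_2$, and the swing on foot 2 has no slip. So \eqref{kap} is an equality and $\kappa\ge1$, which finishes the proof.

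\subsection{Proof of Corollary \ref{cor1}}
The strict inequalities are necessary by Theorem \ref{th}. If they hold and $\mu_1\ge a$, then $l_1<ah\le\mu_1h$, so Assumption \ref{as} is satisfied. Moreover $E\le\max\{0,-h-al_1\}$. If $E=0$, then \eqref{crit} is clear. If $E>0$, then $l_1<0$, $M<J+h^2$ and
\[
2hE<2ah|l_1|<2l_2|l_1|<L^2,
\]
so \eqref{crit} holds again.

For the polygonal body take the extreme contact points as the feet. An intermediate point carries a reaction only when its gap and normal velocity vanish. Then those of both feet vanish too, and all three points have the same slip. Dividing this reaction between the feet by the lever rule preserves \eqref{eom} and \eqref{law}. So near rest the body has the same motions as a body with two feet and $\mu_1=\mu_2=\mu$. An equilibrium requires $\mu\ge a$, and the first statement applies.

\subsection{Proof of Proposition \ref{prop3}}
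We use coordinates $(x,y,z)$ in which the plane is $z=0$ and gravity is $e=(a,0,-1)$. Take two small homogeneous balls of masses $1/5$ and $4/5$, centred at $(-2a,0,4)$ and $(-3a/2,0,1)$. Join them by a massless rigid frame to the feet
\[
A=(0,-b,0),\qquad B_\pm=(\pm b,b,0),\qquad b>0 .
\]
The centre of mass is $-\frac85e$, so the plumb line meets the plane at the origin, inside the triangle. The reactions $-e/2$ at $A$ and $-e/4$ at $B_\pm$ balance gravity and lie strictly inside the friction cones.

Let $\Theta$ be the inertia tensor about the origin. The $y$-axis is a principal axis. As the radii of the balls tend to zero,
\[
\Theta_{zz}-a\Theta_{xz}=\int(x^2+y^2+axz)\,dm\;\to\;-\frac45a^2+\frac35a^2<0 .
\]
We fix radii for which this quantity is negative. Then the vector $-\Theta^{-1}(1,0,a)^{\mathrm T}$ has a positive $x$-component $\beta$ and zero $y$-component.

Now let the body rotate freely about the fixed point $A$, starting from rest. The moment of gravity about $A$ is $-b(1,0,a)$. So the initial angular acceleration has $x$-component $\beta b+O(b^2)$ and $y$-component $O(b^2)$. The normal accelerations of $B_\pm$ equal $2\beta b^2+O(b^3)$, and the reaction at $A$ is $-e+O(b)$. For small $b$ both feet $B_\pm$ rise, while the reaction at $A$ stays strictly inside the friction cone. For a short time this rotation is therefore a smooth solution of the contact problem. It leaves the rest state, so the equilibrium is not Lyapunov stable, whatever impact law is used.

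\end{document}
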